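\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}}
\newenvironment{proof}{\par\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\par\vspace{1ex}}
\newenvironment{pfof}[1]{\par\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\par\vspace{1ex}}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bphi}{\bar\phi}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp relations between pressure and induced pressure for infinite equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
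\maketitle

\begin{abstract}
Let $\phi$ be a potential of zero pressure for a map $f$, and let $F=f^\tau$ be an inducing scheme with big images and preimages and Gibbs measure $\mu$. We compare $p(s)=P(\phi+s\psi)$ with the induced pressure $q(s)=P(\overline{\phi+s\psi})$ as $s\searrow0$. We assume liftability, summable variations and $0<q(s)<\infty$, and nothing about the tail of $\tau$. With $\Lambda(u)=\int(1-e^{-u\tau})\,d\mu$, all limit points of $\Lambda(p(s))/q(s)$ lie in $[1,e]$. We find the optimal upper bound for each law of $\tau$, and a necessary and sufficient condition for the ratio to tend to $1$. This extends and corrects the main theorem of Bruin, Terhesiu and Todd on polynomial tails. For H\"older potentials we also improve its error term, to the exact order in the case of Pomeau-Manneville maps with exponent $\alpha>2$.
\end{abstract}

\section{Introduction}

The pressure $P(\phi)$ of a potential $\phi:X\to[-\infty,\infty)$ for a map $f:X\to X$ is the supremum of $h_m(f)+\int\phi\,dm$ over the invariant probability measures $m$ with $\int\phi\,dm>-\infty$. At a phase transition the natural invariant measure associated with $\phi$ can be infinite. Normalising $P(\phi)=0$, one then wants to know how fast
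$$p(s)=P(\phi+s\psi)$$
leaves zero as $s\searrow0$. The usual tool is a uniformly expanding induced map $F=f^\tau:Y\to Y$. The induced potential $\bphi=\sum_{j<\tau}\phi\circ f^j$ has a Gibbs measure $\mu$, and the induced pressure
$$q(s)=P(\overline{\phi+s\psi})$$
is described by the results of Sarig \cite{S06}. The problem is to recover $p$ from $q$.

If the successive return times are independent and $\psi=1_Y$, then $p(s)$ solves $\int e^{-p(s)\tau}d\mu=e^{-s}$. This is the homogeneous pinning model, see \cite{F84,Gi07}. For interval maps with a neutral fixed point and the potentials $-t\log|f'|$, the critical exponent goes back to Prellberg \& Slawny \cite{PS92} and Lopes \cite{L93}. When $\int\tau\,d\mu<\infty$, Sarig \cite[Theorem 8]{S06} proved $q(s)\sim p(s)\int\tau\,d\mu$ under suitable conditions on $\psi$. Versions for flows with finite measure are in \cite{BTT21,ITT23}. For null recurrent $\phi$ and $\psi$ the indicator of a state, the qualitative fact $p(s)=o(s)$ is used in \cite{IRV26}.

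The closest earlier work is by Bruin, Terhesiu \& Todd \cite{BTT19}; we refer to its arXiv version throughout. Their Theorem 4.1 states that
\begin{equation}\label{eq:BTT}
p(s)=(Cq(s))^{1/\beta}(1+o(1)),
\end{equation}
with an estimate of the error. It assumes a second order expansion of the tail $\mu(\tau>n)\sim cn^{-\beta}$ with $\beta\in(0,1)$, bounds on $\bpsi$ in terms of $\tau$, a spectral gap, and an a priori bound $s\ll p(s)^a$. Their Theorem 4.2 gives two-sided bounds when $\mu(\tau>n)\asymp n^{-\beta}$.

\subsection{Main results}

We remove the assumptions just listed. The law of $\tau$ enters through
$$\Lambda(u)=\int(1-e^{-u\tau})\,d\mu .$$
Theorem~\ref{thm:main} gives a scalar equation that determines $\Lambda(p(s))$ asymptotically. It also shows that, for every tail and every $\bpsi$ of summable variations with $0<q(s)<\infty$,
\begin{equation}\label{eq:intro}
1\le\liminf_{s\to0}\frac{\Lambda(p(s))}{q(s)}\le\limsup_{s\to0}\frac{\Lambda(p(s))}{q(s)}\le\kappa\le e .
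\end{equation}
Here $\kappa$ is an explicit constant depending only on the law of $\tau$. By Theorem~\ref{thm:sharp}, it is attained for every inducing scheme. If the tail is regularly varying with index $-\beta$, $\beta\in[0,1)$, then $\kappa$ equals
\begin{equation}\label{eq:kb}
\kappa_\beta=\Big(\max_{0<z<1}\,(1-z)\sum_{n\ge1}n^{\beta-1}z^n\Big)^{-1}.
\end{equation}
For example, $\kappa_0=e$ and $\kappa_{1/2}\approx2.1$.

Theorem~\ref{thm:main} also gives a necessary and sufficient condition for $\Lambda(p(s))\sim q(s)$. The condition holds for every tail if $\int\bpsi\,d\mu>0$ or $\bpsi\in L^2(\mu)$. It holds for every $\bpsi$ exactly when $\int_0^t\mu(\tau>x)\,dx$ is slowly varying. This includes the finite measure case and the boundary case $\beta=1$.

For polynomial tails, Corollary~\ref{cor:poly} settles when \eqref{eq:BTT} is true, and shows that the tail assumptions are necessary. Two corrections to \cite[Theorem 4.1]{BTT19} result. First, the constant is $C=(c\Gamma(1-\beta))^{-1}$, without the extra factor $\beta^{-1}$ given there. Second, even with this constant, \eqref{eq:BTT} fails for some potentials allowed there (Proposition~\ref{prop:counter}).

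Theorem~\ref{thm:error} concerns error terms. For the Pomeau-Manneville map with exponent $\alpha=1/\beta>2$ and $s=1-t$, it gives
$$P(-t\log f')=As^\alpha\Big(1-\alpha(\alpha+1)\,s\log\frac1s+O(s)\Big).$$
The relative error stated in \cite{BTT19} is at best $O(s^{\beta^2-\eps})$.

The proofs use eigenvalue identities of the kind found in \cite{AD01,G10,BTT19}, which we control in the supremum norm, so that \eqref{eq:intro} needs no spectral gap. The constant $\kappa$ comes from Jensen's inequality for an auxiliary potential. The a priori bound on $p$ is replaced by a quadratic lower bound on $q$. Its proof uses a bond expansion in the manner of Fortuin \& Kasteleyn \cite{FK72}, and is related to the regeneration constructions of Lalley \cite{La86} and Berbee \cite{Be87}.

\section{Preliminaries}

{\bf Notation:} $a\ll b$ and $a=O(b)$ have the same meaning, $a\asymp b$ means $a\ll b\ll a$, and $a\sim b$ means $a/b\to1$. The positive and negative parts of $v$ are $v^\pm$. The parameters $s$ and $u$ tend to $0$ from the right.

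\subsection{Thermodynamic formalism for Markov maps}

We identify a Markov map $F:Y\to Y$ with its coding by a one-sided countable Markov shift. It is assumed to be topologically mixing and to have the big images and preimages (BIP) property. Equivalently, there are $k\ge1$ and a finite set $\cC$ of words of length $k$ such that for any letters $a,b$, the word $awb$ is admissible for some $w\in\cC$.

Write $[w]$ for the cylinder of a word $w$, and $S_nv=\sum_{j<n}v\circ F^j$. Let $V_n(v)$ be the supremum of the oscillations of $v:Y\to\mathbb R$ on $n$-cylinders. We write $v\in SV$ if\footnote{In \cite{BTT19} the sum starts at $n=2$, but the Gibbs property used there forces $V_1<\infty$.} $\|v\|_V:=\sum_{n\ge1}V_n(v)<\infty$. We call $v$ H\"older if $V_n(v)\ll r^n$ for some $r<1$ and all $n\geq1$. Such functions may be unbounded.

We use the following facts from \cite{S99,S01,S03,MU01}. Let $G\in SV$ and $L_Gv(x)=\sum_{Fy=x}e^{G(y)}v(y)$.
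\begin{itemize}
\item The pressure $P(G)$ is finite if and only if $\sum_a\sup_{[a]}e^G<\infty$. The supremum defining $P(G)$ may be restricted to measures that use finitely many letters.
\item If $\lambda=e^{P(G)}<\infty$, there are a probability measure $\nu$ and a function $h$, bounded away from $0$ and $\infty$, with $L_G^*\nu=\lambda\nu$, $L_Gh=\lambda h$ and $V_n(\log h)\le\sum_{j>n}V_j(G)$ for $n\ge1$. In particular $\frac1n\log L_G^n1\to P(G)$.
\item Once normalised, $h\,d\nu$ is an invariant Gibbs measure.
\end{itemize}

Now let $\bphi\in SV$ have $P(\bphi)=0$, eigenfunction $h$ and Gibbs measure $\mu$. The operator $Rv=h^{-1}L_{\bphi}(hv)$ satisfies $R1=1$ and $\int Rv\,d\mu=\int v\,d\mu$. We have $R^nv(x)=\sum_wg_n(wx)v(wx)$, where $g_n=e^{S_n\bphi}h/h\circ F^n$ and the sum is over the words of length $n$ with $wx$ admissible. There is $K\ge1$ such that
\begin{equation}\label{eq:gibbs}
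K^{-1}\mu[w]\le g_n(wx)\le K\mu[w],\qquad
\Big|\log\frac{g_n(wx)}{g_n(wy)}\Big|\le\omega_j:=3\sum_{i>j}V_i(\bphi),
\end{equation}
the latter whenever $x,y$ lie in the same $j$-cylinder, $j\ge1$.

Call a family $\mathcal E$ of functions \emph{regular} if it is uniformly bounded and $\sup_{v\in\mathcal E}V_j(v)\to0$ as $j\to\infty$. The next lemma is the usual Doeblin argument.

\begin{lemma}\label{lem:mix}
If $\mathcal E$ is regular, then $\sup_{v\in\mathcal E}\|R^nv-\int v\,d\mu\|_\infty\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gibbs}, $V_j(R^nv)\le V_j(v)+(e^{\omega_j}-1)\|v\|_\infty$. So we may assume $R\mathcal E\subset\mathcal E$. Given $\eps>0$, choose $j$ with $V_j(v)\le\eps$ on $\mathcal E$. For each $x$ and each admissible word $w$ of length $j$, there is $w'\in\cC$ with $ww'x$ admissible. Then $g_{j+k}(ww'x)\ge c_0\mu[w]$, where $c_0=K^{-2}\min_{w'\in\cC}\mu[w']$. With $D(v)=\int v\,d\mu-\inf v$, this gives
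$$R^{j+k}(v-\inf v)\ge c_0(D(v)-\eps),\quad\text{so}\quad D(R^{j+k}v)\le(1-c_0)D(v)+c_0\eps .$$
Since $D(R^nv)$ is non-increasing in $n$, we get $\limsup_n\sup_{v\in\mathcal E}D(R^nv)\le\eps$. The same holds for $-v$.
\end{proof}

\section{Abstract set-up}

\subsection{Assumptions on the inducing scheme and the potentials}

Let $P(\phi)=0$, and let $F=f^\tau:Y\to Y$ be an inducing scheme that is a mixing BIP Markov map. A bar denotes the induced version of a potential. Put
$$\cP(s,u)=P(\bphi+s\bpsi-u\tau),\qquad q(s)=\cP(s,0).$$
Our assumptions are the following.
\begin{itemize}
\item[\bf (A1)] $\bphi\in SV$, $P(\bphi)=0$, $\tau\in SV$ and $\tau\ge1$.
\item[\bf (A2)] $\bpsi\in SV$, and there is $s_0>0$ such that $0<q(s)<\infty$ for $s\in(0,s_0]$.
\end{itemize}
For maps, $\tau$ is constant on $1$-cylinders. We allow any real $\tau\in SV$ so that suspension flows are covered as well. Both finite and infinite $\int\tau\,d\mu$ are allowed. By \eqref{eq:gibbs}, $q(s)<\infty$ is equivalent to $\int e^{s\bpsi}d\mu<\infty$. Without the inequalities in (A2) there is nothing to compare.

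\subsection{Liftability}

As a supremum of affine functions, $\cP$ is convex and lower semicontinuous. Also $\cP(s,u')\le\cP(s,u)-(u'-u)$ for $u'>u$. So for $s\in(0,s_0]$ the function $\cP(s,\cdot)$ is continuous on $[0,\infty)$ and has exactly one zero. From now on, $p(s)$ denotes this zero:
$$\cP(s,p(s))=0,\qquad 0<p(s)\le q(s)\ll s .$$
The last bound follows from convexity and $q(0)=0$. The function $p$ is convex, because its epigraph is $\{\cP\le0\}$. Hence it is continuous and strictly increasing near $0$.

Liftability of $\phi+s\psi$, as assumed in \cite{BTT19}, is the statement $\cP(s,P(\phi+s\psi))=0$. Under it, $p(s)=P(\phi+s\psi)$. Together with $P(\phi+s\psi)>0$, it also implies $q(s)>0$.

\begin{rmk}\label{rmk:lift}
We recall the standard check of liftability for a first return map and $\chi=\phi+s\psi$ bounded above. Suppose that $h_m(f)+\int\chi\,dm\le0$ for all ergodic $m$ with $m(Y)=0$. If $m$ is ergodic and $m(Y)>0$, the formulas of Abramov and Kac and $\cP(s,p(s))=0$ give $h_m(f)+\int\chi\,dm\le p(s)$. If $u<p(s)$, then $\cP(s,u)>0$, so some $F$-invariant measure using finitely many letters projects to a measure with $h_m(f)+\int\chi\,dm>u$. Thus $P(\chi)=p(s)$. In particular, any function $\bpsi$ that is bounded above and satisfies (A2) comes from a liftable potential, namely $\psi=\bpsi1_Y$.
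\end{rmk}

\subsection{The constant $\kappa$}

Put $W_u=1-e^{-u\tau}$, so that
$$\Lambda(u)=\int W_u\,d\mu=u\int_0^\infty e^{-ut}\mu(\tau>t)\,dt .$$
This is an increasing concave bijection from $(0,\infty)$ onto $(0,1)$, and $\Lambda(u)\ge1-e^{-u}$. Define
\begin{equation}\label{eq:kappa}
\Lambda_*(u)=\sup_{\theta>0}\frac1{1+\theta}\int\log(1+\theta W_u)\,d\mu,\qquad
\kappa=\limsup_{u\to0}\frac{\Lambda(u)}{\Lambda_*(u)} .
\end{equation}
We use Karamata's theorem in the following form \cite[Corollary 8.1.7]{BGT}. Let $\ell$ be slowly varying. For $\beta\in[0,1)$, we have $\Lambda(u)\sim u^\beta\ell(1/u)$ if and only if $\mu(\tau>t)\sim t^{-\beta}\ell(t)/\Gamma(1-\beta)$. Also $\Lambda(u)\sim u\ell(1/u)$ if and only if $\int_0^t\mu(\tau>x)\,dx\sim\ell(t)$.

\begin{lemma}\label{lem:kappa}
\begin{itemize}
\item[(a)] $1\le\kappa\le e$, and $\kappa=1$ if and only if $\int_0^t\mu(\tau>x)\,dx$ is slowly varying.
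\item[(b)] If $\mu(\tau>t)$ is regularly varying with index $-\beta$, $\beta\in[0,1)$, then $\kappa=\kappa_\beta$ as in \eqref{eq:kb}.
\item[(c)] If $\kappa>1$, there are $\theta>0$ and $u_j\to0$ such that
$$\frac1{1+\theta}\int\log(1+\theta W_{u_j})\,d\mu\sim\int\frac{W_{u_j}}{1+\theta W_{u_j}}\,d\mu\sim\frac{\Lambda(u_j)}\kappa .$$
\end{itemize}
\end{lemma}

\begin{proof}
For a probability measure $\pi$ on $[0,1]$ put
$$I_\pi(\theta)=\frac1{1+\theta}\int\frac{\log(1+\theta w)}w\,d\pi(w),\qquad M(\pi)=\sup_{\theta>0}I_\pi(\theta),$$
where the integrand is $\theta$ at $w=0$. Let $\pi_u$ be the law of $W_u$ under $W_u\,d\mu/\Lambda(u)$. Then $\Lambda_*(u)/\Lambda(u)=M(\pi_u)$. We have $\frac{\log(1+\theta)}{1+\theta}\le I_\pi(\theta)<1$, so $e^{-1}\le M(\pi)\le1$. Since $\theta^{-1}\log(1+\theta w)$ decreases in $\theta$,
\begin{equation}\label{eq:trunc}
I_\pi(\theta)\le(1+\Theta^{-1})I_\pi(\Theta)\qquad\text{for }\theta\ge\Theta .
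\end{equation}
It follows that $M$ is weakly continuous. So $1/\kappa$ is the minimum of $M$ over the limit points of $\pi_u$ as $u\to0$.

Clearly $M(\delta_0)=1$. If $\pi\ne\delta_0$, then as $\theta\to\infty$ we have $I_\pi(\theta)\to\pi\{0\}$ and $(1+\theta)(I_\pi(\theta)-\pi\{0\})\to\infty$. Also $I_\pi(0+)=0$. Hence the supremum is attained at some $\theta\in(0,\infty)$, and $M(\pi)<1$. At this point $I_\pi'(\theta)=0$, which reads $\int(1+\theta w)^{-1}d\pi=I_\pi(\theta)$. Applied to a minimising limit point, this proves (c).

We also see that $\kappa=1$ if and only if $\pi_u\to\delta_0$, that is,
$$\int w\,d\pi_u=2-\frac{\Lambda(2u)}{\Lambda(u)}\to0 .$$
As $\Lambda(u)/u$ is monotone, this says that it is slowly varying. Karamata's theorem gives (a).

For (b), put $z=\theta/(1+\theta)$. Then $\log(1+\theta W_u)=\sum_{n\ge1}z^nW_{nu}/n$. Since $\Lambda(nu)\le n\Lambda(u)$, dominated convergence gives
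$$I_{\pi_u}(\theta)=(1-z)\sum_{n\ge1}\frac{z^n\Lambda(nu)}{n\Lambda(u)}\to(1-z)\sum_{n\ge1}n^{\beta-1}z^n .$$
So $M(\pi)=1/\kappa_\beta$ for every limit point $\pi$.
\end{proof}

\section{Results on the asymptotics of the pressure function}

\begin{thm}\label{thm:main}
Assume (A1) and (A2). Then $\bpsi\in L^1(\mu)$ and $q(s)/s\to\int\bpsi\,d\mu\ge0$. Moreover, the following hold as $s\to0$.
\begin{itemize}
\item[(a)] We have
$$q(s)\sim\int e^{s\bpsi}\big(1-e^{-p(s)\tau}\big)\,d\mu .$$
More generally, a function $u(s)>0$ satisfies $q(s)\sim\int e^{s\bpsi}W_{u(s)}\,d\mu$ if and only if $\Lambda(u(s))\sim\Lambda(p(s))$.
\item[(b)] $(1+o(1))\Lambda_*(p(s))\le q(s)\le(1+o(1))\Lambda(p(s))$. In particular, \eqref{eq:intro} holds.
\item[(c)] $\Lambda(p(s))\sim q(s)$ if and only if
\begin{equation}\label{eq:crit}
\mu\Big(\bpsi<-\frac\eps s,\ \tau>\frac\eps{\Lambda^{-1}(q(s))}\Big)=o(q(s))\qquad\text{for every }\eps>0 .
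\end{equation}
This is the case if $\int\bpsi\,d\mu>0$, if $\bpsi\in L^2(\mu)$, or if $\kappa=1$.
\end{itemize}
\end{thm}

The lower bound in \eqref{eq:intro} is attained by $\bpsi=1$. The next result shows that the upper bound is attained too.

\begin{thm}\label{thm:sharp}
Assume (A1). There is a function $\bpsi$ that is bounded above, satisfies (A2) and $V_n(\bpsi)\ll V_n(\tau)$, and has
$$\limsup_{s\to0}\frac{\Lambda(p(s))}{q(s)}=\kappa .$$
Consequently, $\Lambda(p(s))\sim q(s)$ holds for all $\bpsi$ satisfying (A2) if and only if $\int_0^t\mu(\tau>x)\,dx$ is slowly varying.
\end{thm}

For polynomial tails we obtain the following.

\begin{cor}\label{cor:poly}
Assume (A1) and (A2). Let $\beta\in(0,1)$, $c>0$ and $C=(c\Gamma(1-\beta))^{-1}$.
\begin{itemize}
\item[(a)] $p(s)\asymp q(s)^{1/\beta}$ if and only if $\mu(\tau>t)\asymp t^{-\beta}$. In that case, \eqref{eq:crit} is equivalent to $p(s)\sim\Lambda^{-1}(q(s))$.
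\item[(b)] If $\mu(\tau>t)\sim ct^{-\beta}$, then all limit points of $p(s)/(Cq(s))^{1/\beta}$ lie in $[1,\kappa_\beta^{1/\beta}]$, and neither endpoint can be improved. The ratio tends to $1$ if and only if \eqref{eq:crit} holds.
\item[(c)] If $\int\bpsi\,d\mu>0$ or $\bpsi\in L^2(\mu)$, then
$$p(s)\sim(Cq(s))^{1/\beta}\quad\Longleftrightarrow\quad\mu(\tau>t)\sim ct^{-\beta}.$$
\item[(d)] If $\int\bpsi\,d\mu>0$, then $p$ is regularly varying at $0$ with index $1/\beta$ if and only if $\mu(\tau>t)$ is regularly varying with index $-\beta$.
\end{itemize}
\end{cor}

For error terms we assume H\"older continuity. In the second half of the next theorem we also assume
\begin{equation}\label{eq:tail}
\mu(\tau>t)=ct^{-\beta}+O(t^{-2\beta})\quad\text{as }t\to\infty,\qquad c>0,\ \beta\in(0,1).
\end{equation}
This is weaker than (H1)(b) in \cite{BTT19}. Put $c_H=\int_0^\infty(\mu(\tau>t)-ct^{-\beta})\,dt$ if $\beta>\frac12$, and $c_H=0$ otherwise.

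\begin{thm}\label{thm:error}
Assume (A1) and (A2), with $\bphi$, $\bpsi$ and $\tau$ H\"older. Then
\begin{equation}\label{eq:Os}
q(s)=(1+O(s))\int e^{s\bpsi}W_{p(s)}\,d\mu .
\end{equation}
Assume also \eqref{eq:tail}, and write $p(s)=(Cq(s))^{1/\beta}(1+Q(s))$ with $C=(c\Gamma(1-\beta))^{-1}$.
\begin{itemize}
\item[(a)] Suppose that $\bpsi^-\ll1+\log\tau$, and put $\rho(s)=s\log(1/s)$. Alternatively, suppose that $\bpsi^-\ll\tau^\gamma$ for some $\gamma\in(0,\beta)$, and that $\rho(s):=s\,q(s)^{-\gamma/\beta}\to0$. In either case,
$$Q(s)=-\frac{c_H}\beta C^{1/\beta}q(s)^{(1-\beta)/\beta}+O\big(q(s)^{2(1-\beta)/\beta}+\rho(s)\big).$$
\item[(b)] If $\beta<\frac12$ and $\bpsi=b\log\tau+O(1)$ with $b\ne0$, then
$$Q(s)=-\frac b{\beta^2}\,s\log\frac1{q(s)}+O(s).$$
\end{itemize}
\end{thm}

\section{Perturbed eigenvalues and the induced pressure}

Throughout this section we assume (A1). Integrals are with respect to $\mu$ unless stated otherwise.

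\subsection{A perturbation formula}

Fix a summable sequence $(\sigma_n)$. Let $\U$ be the set of positive functions $U\in L^1(\mu)$ with $V_n(\log U)\le\sigma_n$ for all $n\ge1$. For $U\in\U$ put
$$R_Uv=R(Uv),\qquad\lambda_U=e^{P(\bphi+\log U)},\qquad\delta(U)=\sum_a\mu[a]\sup_{[a]}|U-1| .$$
The operator $R_U$ is conjugate to $L_{\bphi+\log U}$ by multiplication by $h$. So for the eigenvalue $\lambda_U$ it has an eigenprobability $\nu_U$ and an eigenfunction $h_U$, bounded away from $0$ and $\infty$. We normalise $\int h_U=1$, and we have
$$V_n(\log h_U)\le\omega'_n:=\sum_{j>n}(2V_j(\bphi)+\sigma_j).$$
Since $\lambda_U^n\asymp\int R_U^n1=\int e^{S_n\log U}$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\lambda_U-1\ge\log\lambda_U\ge\int\log U .
\end{equation}

\begin{prop}\label{prop:pert}
The following hold uniformly for $U,U'\in\U$ as $\delta(U),\delta(U')\to0$.
\begin{itemize}
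\item[(a)] $\lambda_U-1=\int(U-1)+o(1)\int|U-1|$.
\item[(b)] If $U'-U=\zeta U_0$, where $U_0\in\U$ and $\zeta\ge0$ is constant on $1$-cylinders, then $\lambda_{U'}-\lambda_U=(1+o(1))\int(U'-U)$.
\end{itemize}
If $V_n(\bphi),\sigma_n\ll r^n$ with $r<1$, then $o(1)$ can be replaced by $O(\delta'(U))$ in (a) and by $O(\delta'(U)+\delta'(U'))$ in (b), where $\delta'(U)=\delta(U)+\sup_{n\ge1}r^{-n}V_n(\log U)$.
\end{prop}

\begin{proof}
Write $\delta=\delta(U)$. By \eqref{eq:gibbs}, $\|(R_U-R)v\|_\infty\le K\delta\|v\|_\infty$. Hence $|\lambda_U-1|=|\nu_U((R_U-R)1)|\le K\delta$. Also $Rh_U\le K\sum_a\mu[a]\sup_{[a]}h_U\le Ke^{\omega_1'}$. So the eigenvalue equation gives $(1-2K\delta)\|h_U\|_\infty\le Ke^{\omega'_1}$. Thus the functions $h_U$ with $\delta\le1/(4K)$ form a regular family.

For fixed $n$, the operator $\lambda_U^{-n}R_U^n$ differs from $R^n$ by $O(\delta)$ in the supremum norm. Therefore
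$$h_U=R^nh_U+O(\delta),\qquad\nu_U(v)=\nu_U(R^nv)+O(\delta\|v\|_\infty),$$
with constants depending on $n$. Let $\delta\to0$ and then $n\to\infty$. By Lemma~\ref{lem:mix},
\begin{equation}\label{eq:stab}
\|h_U-1\|_\infty\to0,\qquad\nu_U(v)\to\int v\quad\text{uniformly on regular families.}
\end{equation}
Integrating the eigenvalue equation gives $\lambda_U-1=\int(U-1)h_U$, and (a) follows.

For (b), put $v_a=R(1_{[a]}U_0)/\int_{[a]}U_0$. Then $\int v_a=1$ and, by \eqref{eq:gibbs},
$$0\le v_a\le Ke^{\sigma_1},\qquad V_j(v_a)\le Ke^{\sigma_1}(e^{\omega_j+\sigma_{j+1}}-1).$$
So these functions form a regular family as $a$ and $U_0$ vary. Now apply \eqref{eq:stab} to
$$(\lambda_{U'}-\lambda_U)\,\nu_U(h_{U'})=\nu_U\big(R((U'-U)h_{U'})\big)=(1+o(1))\sum_a\nu_U(v_a)\int_{[a]}\zeta U_0 .$$

In the H\"older case, let $\B$ be the Banach space with norm $\|v\|_\B=\|v\|_\infty+\sup_{n\ge1}r^{-n}V_n(v)$. The operator $R$ has a spectral gap on $\B$, so $I-R$ is boundedly invertible on the functions of mean zero \cite{AD01}. The bounds above show that $h_U$ and $v_a$ are bounded in $\B$, and \eqref{eq:gibbs} gives $\|R_U-R\|_\B\ll\delta'(U)$. From
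$$(I-R)(h_U-1)=(R_U-R)h_U-(\lambda_U-1)h_U$$
we get $\|h_U-1\|_\B\ll\delta'(U)$. Writing $v_a-1=(I-R)y_a$ with $\|y_a\|_\B\ll1$, we get
$$\nu_U(v_a)-1=\nu_U((R_U-R)y_a)-(\lambda_U-1)\nu_U(y_a)=O(\delta).$$
These two estimates replace \eqref{eq:stab}.
\end{proof}

Suppose that $\bpsi\in SV$ and $\int e^{s_0\bpsi}<\infty$. Take $\sigma_n=V_n(\bpsi)+V_n(\tau)$, or a multiple of $r^n$ dominating it in the H\"older case. For $t\ge1$ and $\theta\ge0$, the $t$-derivatives of $\log(1-e^{-ut})$ and $\log(1+\theta(1-e^{-ut}))$ lie in $[0,1]$. So for small $s,u$, the class $\U$ contains
$$e^{s\bpsi-u\tau},\qquad e^{s\bpsi}(1+\theta W_u),\qquad e^{s\bpsi}W_u .$$
By dominated convergence, $\delta\to0$ for the first two as $s,u\to0$, uniformly for bounded $\theta$. Proposition~\ref{prop:pert}(b) then gives
\begin{equation}\label{eq:key}
e^{q(s)}-e^{\cP(s,u)}=(1+o(1))\int e^{s\bpsi}W_u\qquad\text{as }s,u\to0 .
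\end{equation}
By Proposition~\ref{prop:pert}(a),
$$e^{q(s)}-1=(1+o(1))\int(e^{s\bpsi}-1)^+-(1+o(1))\int(e^{s\bpsi}-1)^- .$$
After division by $s$, the two integrals tend to $\int\bpsi^+<\infty$ and $\int\bpsi^-\le\infty$. So $q(s)/s\to\int\bpsi$. Under (A2) this forces $\bpsi\in L^1(\mu)$ and $\int\bpsi\ge0$, which is the first assertion of Theorem~\ref{thm:main}.

Finally, suppose that $\bpsi\in L^1(\mu)$ and that we are in the H\"older case. For $s\le s_0/2$ we have $|e^{s\bpsi-u\tau}-1|\le s|\bpsi|(1+e^{s_0\bpsi/2})+W_u$. Together with $u\ll\Lambda(u)$, this gives
\begin{equation}\label{eq:delta}
\delta'(e^{s\bpsi-u\tau})\ll s+\Lambda(u).
\end{equation}

\subsection{Lower bounds for the induced pressure}

For H\"older potentials, the next lemma follows from spectral perturbation theory, cf.\ \cite{S06}. We need it under summable variations.

\begin{lemma}\label{lem:quad}
Assume (A2). If $\bpsi$ is unbounded, then $q(s)\gg s^2$.
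\end{lemma}

\begin{proof}
Let $t\in[0,s_0]$ and $G=\bphi+t\bpsi$. Fix $y\in Y$, put $Z_n(t)=\sum_{F^nx=y}e^{S_nG(x)}$, and give $x\in F^{-n}y$ the probability $e^{S_nG(x)}/Z_n(t)$. The function $\log Z_n$ is continuous on $[0,s_0]$. On $(0,s_0)$ its second derivative is $\operatorname{Var}(S_n\bpsi)$. We show that this variance is at least $c_1n$ for large $n$, with $c_1>0$ independent of $t$. Taking a second difference and letting $n\to\infty$ then gives
$$q(s)\ge q(s)-2q(s/2)+q(0)\ge c_1s^2/4 .$$
All constants below are independent of $n$ and $t$.

\emph{Step 1: two interchangeable words.} For $v\in SV$ and a word $w=w_0\dots w_{l-1}$, put $v\langle w\rangle=\sum_i\inf_{[w_i]}v$. Suppose that $x,x'$ agree outside an interval $I\subset[0,n)$, on which they carry the words $w,w'$. Then
\begin{equation}\label{eq:swap}
\big|S_nv(x)-S_nv(x')-v\langle w\rangle+v\langle w'\rangle\big|\le(|I|+1)\|v\|_V .
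\end{equation}
Fix a letter $a$. For every letter $b$ there is an admissible word $awbw'a$ with $w,w'\in\cC$. Its length is $l=2k+3$. Since $\cC$ is finite and $\bpsi$ is unbounded, two of these words, $\xi^0$ and $\xi^1$, satisfy
$$\bpsi\langle\xi^1\rangle-\bpsi\langle\xi^0\rangle\ge(l+1)\|\bpsi\|_V+1 .$$
They have the same first and last letters. So $\xi^0$ can be replaced by $\xi^1$ wherever it occurs in $[0,n)$, and this increases $S_n\bpsi$ by at least $1$.

Choose $\gg n$ disjoint intervals of length $l$ in $[k+1,n-k)$, and call them windows. We claim that a given window carries $\xi^0$ with probability $\gg1$. Given $x$, form $x'$ by replacing the window and the $k$ letters on each side of it by a word $w\xi^0w'$, with $w,w'\in\cC$ chosen so that $x'$ is admissible. By \eqref{eq:swap}, the total probability of the points $x$ that give the same $x'$ is at most a constant times $(\sum_b\sup_{[b]}e^G)^{l+2k}$ times the probability of $x'$. This factor is bounded uniformly in $t$, which proves the claim.

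\emph{Step 2: bonds.} For $j\ge0$ let $G_j(x)$ be the infimum of $G$ on the $2^j$-cylinder containing $x$. For $j\ge1$ put $D_j=G_j-G_{j-1}$. Then $G=G_0+\sum_{j\ge1}D_j$ and
$$0\le D_j\le d_j:=V_{2^{j-1}}(\bphi)+s_0V_{2^{j-1}}(\bpsi).$$
As $V_n$ is non-increasing and summable, $\sum_j2^jd_j<\infty$.

Given $x$, declare each pair $(i,j)$ with $0\le i<n$ and $j\ge1$ \emph{open} with probability $1-e^{-D_j(F^ix)}$, independently. Say that this pair covers $[i,i+2^j)$. The set $O$ of open pairs is almost surely finite, and $(x,O)$ has probability
\begin{equation}\label{eq:FK}
Z_n(t)^{-1}\,e^{G\langle x_0\dots x_{n-1}\rangle}\prod_{(i,j)\in O}\big(e^{D_j(F^ix)}-1\big).
\end{equation}
Call a window \emph{free} if it carries $\xi^0$ or $\xi^1$ and no open pair covers any of its points. For each $j$, at most $2^j+l$ pairs $(i,j)$ cover a point of a given window. Given $x$, the probability that none of them is open for any $j$ is at least $\exp(-\sum_j(2^j+l)d_j)>0$. By Step 1, the expected number of free windows is $\gg n$.

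\emph{Step 3: the variance.} Condition on $O$, on the set of free windows, and on the letters outside the free windows. The product in \eqref{eq:FK} is then fixed. So the free windows independently carry $\xi^1$ with probability
$$\varrho=e^{G\langle\xi^1\rangle}/(e^{G\langle\xi^0\rangle}+e^{G\langle\xi^1\rangle}),$$
which is bounded away from $0$ and $1$. By Step 1, the conditional covariance of $S_n\bpsi$ with the indicator of each of these events is at least $\varrho(1-\varrho)$. By Bessel's inequality, the conditional variance of $S_n\bpsi$ is at least $\varrho(1-\varrho)$ times the number of free windows. Taking expectations gives $\operatorname{Var}(S_n\bpsi)\gg n$.
\end{proof}

\begin{lemma}\label{lem:tails}
Assume (A2). For every $M>0$,
\begin{equation}\label{eq:tails}
\int_{\{s\bpsi>M\}}e^{s\bpsi}=o(q(s)),\qquad
\limsup_{s\to0}\frac{\mu(s\bpsi<-M)}{q(s)}\le\frac1{M-1+e^{-M}} .
\end{equation}
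Consequently, for measurable functions $0\le W\le1$ depending on $s$,
\begin{equation}\label{eq:equiv}
\int W=o(q(s))\quad\Longleftrightarrow\quad\int e^{s\bpsi}W=o(q(s)).
\end{equation}
\end{lemma}

\begin{proof}
If $\bpsi$ is bounded, the first integral vanishes for small $s$. Otherwise it is at most $e^{-(s_0-s)M/s}\int e^{s_0\bpsi}$, which is $o(q(s))$ by Lemma~\ref{lem:quad}.

Let $A$ be the union of the $1$-cylinders that meet $\{s\bpsi<-M\}$. Then $\mu(A)\to0$, and $s\bpsi\le-M+o(1)$ on $A$. Apply \eqref{eq:jensen} and Proposition~\ref{prop:pert}(b) with $U=e^{s\bpsi}$ and $U'=e^{s\bpsi+M1_A}$. Since $\int\bpsi\ge0$,
$$M\mu(A)\le\lambda_{U'}-1\le e^{q(s)}-1+(1+o(1))(1-e^{-M})\mu(A).$$
This proves the second estimate. Finally, \eqref{eq:equiv} follows from
\begin{equation}\label{eq:compare}
\int e^{s\bpsi}W\le e^M\int W+o(q(s)),\qquad\int W\le e^M\int e^{s\bpsi}W+\mu(s\bpsi<-M),
\end{equation}
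where in the second inequality we let $s\to0$ and then $M\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

We abbreviate $p=p(s)$ and $q=q(s)$.

\begin{pfof}{Theorem~\ref{thm:main}}
Taking $u=p$ in \eqref{eq:key} gives $q\sim\int e^{s\bpsi}W_p$.

(b) The first inequality in \eqref{eq:compare}, with $W=W_p$ and $M$ arbitrarily small, gives $q\le(1+o(1))\Lambda(p)$. For the other bound, fix $\Theta$ and let $0<\theta\le\Theta$. Apply \eqref{eq:jensen} and Proposition~\ref{prop:pert}(b) with $U=e^{s\bpsi}$ and $U'=e^{s\bpsi}(1+\theta W_p)$. Since $\int\bpsi\ge0$, we get, uniformly in $\theta$,
\begin{align*}
\int\log(1+\theta W_p)\le\lambda_{U'}-1&=e^q-1+(1+o(1))\,\theta\int e^{s\bpsi}W_p\\
&=(1+o(1))(1+\theta)\,q .
\end{align*}
By \eqref{eq:trunc}, $\Lambda_*(p)\le(1+\Theta^{-1})(1+o(1))q$. As $\Theta$ is arbitrary, (b) follows. In particular $\Lambda(p)\asymp q$.

(a) The function $W_{u(s)}-W_p$ has constant sign on $Y$. So the remaining assertion is \eqref{eq:equiv} with $W=|W_{u(s)}-W_p|$.

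(c) Put $u=\Lambda^{-1}(q)$, so $\int W_u=q$. By (a), $\Lambda(p)\sim q$ if and only if $\int(e^{s\bpsi}-1)W_u=o(q)$. By \eqref{eq:tails}, for every $M>0$ we have $\int(e^{s\bpsi}-1)^+W_u\le(e^M-1)q+o(q)$. So the positive part is always $o(q)$, and the condition becomes
\begin{equation}\label{eq:neg}
\int(1-e^{-s\bpsi^-})W_u=o(q).
\end{equation}
On the set in \eqref{eq:crit} the integrand is at least $(1-e^{-\eps})^2$. Thus \eqref{eq:neg} implies \eqref{eq:crit}. Conversely, for $0<\eps<M$ the integral in \eqref{eq:neg} is at most
$$Mq+\eps\,\mu(s\bpsi<-M)+\mu(s\bpsi<-\eps,\ u\tau>\eps).$$
Divide by $q$, and use \eqref{eq:tails} and \eqref{eq:crit}. Letting $s\to0$, then $\eps\to0$, then $M\to0$ gives \eqref{eq:neg}.

It remains to check the three sufficient conditions. If $\int\bpsi>0$, then $\mu(s\bpsi<-\eps)=o(s)=o(q)$. If $\bpsi$ is bounded, this set is empty for small $s$. If $\bpsi\in L^2(\mu)$ is unbounded, its measure is $o(s^2)$, which is $o(q)$ by Lemma~\ref{lem:quad}. The case $\kappa=1$ follows from (b).
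\end{pfof}

\begin{pfof}{Theorem~\ref{thm:sharp}}
If $\kappa=1$, take $\bpsi=1$. Otherwise take $\theta$ and $u_j\le1$ from Lemma~\ref{lem:kappa}(c). We will pass to a subsequence of $(u_j)$ and relabel. Put
$$H_j=\log(1+\theta W_{u_j}),\qquad z_j=\int H_j,\qquad\chi_j=1-H_j/z_j .$$
Each $\chi_j$ is bounded, with $\chi_j\le1$, $\int\chi_j=0$ and $\int|\chi_j|\le2$. We have $z_j\asymp\Lambda(u_j)\gg u_j$, $H_j\le\theta u_j\tau$ and $V_n(H_j)\le\theta u_jV_n(\tau)$. Hence $|\chi_j|\ll\tau$ and $V_n(\chi_j)\ll V_n(\tau)$, uniformly in $j$. Define
$$\bpsi=\sum_{j\ge1}\frac{\chi_j}{j!},\qquad s_j=j!\,z_j .$$
Then $\bpsi\le2$, $\int\bpsi=0$, $\int|\bpsi|\le4$ and $V_n(\bpsi)\ll V_n(\tau)$. So for $s\le1$ the functions $e^{s\bpsi}$ lie in a fixed class $\U$, and $\int|e^{s\bpsi}-1|\le\delta(e^{s\bpsi})\ll s$. None of these bounds depends on the subsequence. By Proposition~\ref{prop:pert}(a), there is a function $\eta(s)\to0$, also independent of the subsequence, such that
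\begin{equation}\label{eq:eta}
\Big|e^{q(s)}-1-\int(e^{s\bpsi}-1)\Big|\le s\,\eta(s).
\end{equation}
Put $M_j=1+\sum_{i<j}\|\chi_i\|_\infty$. Choose the $u_j$ inductively so small that $s_j$ decreases to $0$ and
$$j!\,\eta(s_j)\to0,\qquad j!\,s_jM_j^2\to0 .$$

Write $s_j\bpsi=-H_j+A_j+B_j$, where
$$A_j=z_j+s_j\sum_{i<j}\frac{\chi_i}{i!},\qquad B_j=s_j\sum_{i>j}\frac{\chi_i}{i!} .$$
Then $\int A_j=z_j$, $\|A_j\|_\infty^2\le s_j^2M_j^2=o(z_j)$ and $\int|B_j|\le4z_j/(j+1)$. Both $s_j\bpsi$ and $A_j-H_j$ are uniformly bounded above, so $\int|e^{s_j\bpsi}-e^{A_j-H_j}|=o(z_j)$. Moreover
$$e^{A_j-H_j}=e^{-H_j}+A_j+O\big(\|A_j\|_\infty^2+\|A_j\|_\infty H_j\big).$$
Since $e^{-H_j}=(1+\theta W_{u_j})^{-1}$, Lemma~\ref{lem:kappa}(c) gives
\begin{align*}
\int(e^{s_j\bpsi}-1)&=z_j-\theta\int\frac{W_{u_j}}{1+\theta W_{u_j}}+o(z_j)\sim\frac{\Lambda(u_j)}\kappa,\\
\int e^{s_j\bpsi}W_{u_j}&=(1+o(1))\int\frac{W_{u_j}}{1+\theta W_{u_j}}+o(z_j)\sim\frac{\Lambda(u_j)}\kappa .
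\end{align*}
As $s_j\eta(s_j)=o(z_j)$, the first line and \eqref{eq:eta} give $q(s_j)\sim\Lambda(u_j)/\kappa$. In particular $q(s_j)>0$ for large $j$. By convexity $q(s)>0$ for all $s>0$, so (A2) holds.

Apply Theorem~\ref{thm:main}(a) with $u(s_j)=u_j$, and $u(s)=p(s)$ for all other $s$. By the second line, $\Lambda(p(s_j))\sim\Lambda(u_j)\sim\kappa\,q(s_j)$. Together with \eqref{eq:intro}, this proves the first assertion. The second follows from Lemma~\ref{lem:kappa}(a).
\end{pfof}

\begin{pfof}{Corollary~\ref{cor:poly}}
Recall that $\Lambda(p)\asymp q$ and that $p$ takes all small positive values. So $p\asymp q^{1/\beta}$ if and only if $\Lambda(u)\asymp u^\beta$. The latter clearly follows from $\mu(\tau>t)\asymp t^{-\beta}$. Conversely, it gives $\mu(\tau>t)\ll\Lambda(1/t)\ll t^{-\beta}$. It then gives, for some $c_1,c_2>0$ and all $\eps\in(0,1)$,
$$\mu(\tau>t)\ge\Lambda(\eps/t)-\frac\eps t\int_{\{\tau\le t\}}\tau\ge(c_1\eps^\beta-c_2\eps)t^{-\beta},$$
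and we fix $\eps$ small.

For such tails and a small fixed $\eps$, we have
$$u\Lambda'(u)=\int u\tau e^{-u\tau}\gg\mu(\eps<u\tau\le1)\gg\Lambda(u).$$
Also $u\Lambda'(u)\le\Lambda(u)$ by concavity. So $\Lambda(p)\sim q$ is equivalent to $p\sim\Lambda^{-1}(q)$, and (a) follows.

Parts (b) and (c) follow from Theorems~\ref{thm:main} and~\ref{thm:sharp}, Lemma~\ref{lem:kappa}(b) and Karamata's theorem. In (d) we have $\Lambda(p(s))\sim s\int\bpsi$, that is, $\Lambda(u)\sim p^{-1}(u)\int\bpsi$. An increasing homeomorphism is regularly varying with index $1/\beta$ exactly when its inverse is regularly varying with index $\beta$. So Karamata's theorem applies again.
\end{pfof}

\begin{pfof}{Theorem~\ref{thm:error}}
By Proposition~\ref{prop:pert} and \eqref{eq:delta}, the $o(1)$ in \eqref{eq:key} is $O(s+\Lambda(u))$. Since $\Lambda(p)\asymp q\ll s$, this gives \eqref{eq:Os}. Hence
\begin{equation}\label{eq:T}
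q=\Lambda(p)+T+O(sq),\qquad T=\int(e^{s\bpsi}-1)W_p .
\end{equation}
Now assume \eqref{eq:tail}, so that $p\asymp q^{1/\beta}$. Splitting the Laplace integral for $\Lambda$ at $t=1/u$ gives
\begin{equation}\label{eq:Lam}
\Lambda(u)=C^{-1}u^\beta+c_Hu+O(u^{2\beta}),
\end{equation}
with an extra factor $\log(1/u)$ in the error if $\beta=\frac12$. Summing over dyadic ranges of $\tau$ gives
\begin{equation}\label{eq:mom}
\int(u\tau)^\gamma W_u\ll u^\beta\quad(\beta-1<\gamma<\beta),\qquad\text{hence}\quad\int|\log(u\tau)|\,W_u\ll u^\beta .
\end{equation}

(a) In both cases $s\log(1/s)\ll\rho$, because $q\ll s$. We claim that $|T|\ll\rho q$. If $\bpsi$ is bounded, then $|T|\ll sq$. Otherwise $q\gg s^2$ by Lemma~\ref{lem:quad}. Splitting at $\bpsi=6s_0^{-1}\log(1/s)$ and using $\int e^{s_0\bpsi}<\infty$, we get
$$\int(e^{s\bpsi}-1)^+W_p\ll s\log(1/s)\,q+s^3\ll\rho q .$$
The negative part is at most $s\int\bpsi^-W_p$. By \eqref{eq:mom}, this is $\ll sq\log(1/p)$ in the first case and $\ll sqp^{-\gamma}$ in the second. Both are $\ll\rho q$, which proves the claim.

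The error in \eqref{eq:Lam} at $u=p$ is $\ll q^2\log(1/q)\ll\rho q$. So \eqref{eq:T} becomes
$$p^\beta=Cq\,\big(1-c_Hp/q+O(\rho)\big).$$
Put $\eps=q^{(1-\beta)/\beta}\asymp p/q$. This equation first gives $Q=O(\eps+\rho)$, so $p/q=C^{1/\beta}\eps\,(1+O(\eps+\rho))$. Substituting this back gives (a).

(b) Here $\bpsi$ is unbounded, so $q\gg s^2$. For small $s$ we have $|e^{s\bpsi}-1-s\bpsi|\ll s^2\tau^{\beta/4}$. By \eqref{eq:mom},
$$T=s\int\bpsi W_p+O(s^2q^{3/4})=bs\log(1/p)\,\Lambda(p)+O(sq).$$
Also $\Lambda(p)=C^{-1}p^\beta(1+O(s))$ by \eqref{eq:Lam}, and $\log(1/p)=\beta^{-1}\log(1/q)+O(1)$. Hence \eqref{eq:T} reads
$$Cq=p^\beta\big(1+b\beta^{-1}s\log(1/q)+O(s)\big).$$
Since $(s\log(1/q))^2\ll s$, part (b) follows.
\end{pfof}

\section{Examples}

For $\alpha\ge1$ and $\beta=1/\alpha$, consider the Pomeau-Manneville map in the form of \cite{LSV99}:
$$f(x)=x(1+2^\alpha x^\alpha)\ \text{ on }[0,\tfrac12],\qquad f(x)=2x-1\ \text{ on }Y=(\tfrac12,1].$$
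Let $\phi=-\log f'$, and let $F$ be the first return map to $Y$. Put $x_0=1$, and let $x_{n+1}\le\frac12$ be the preimage of $x_n$. The recursion gives $x_n^{-\alpha}=\alpha2^\alpha n+O(\log n)$, and $\{\tau>n\}=(\frac12,\frac12+\frac12x_n]$.

We use the standard distortion estimates \cite{LSV99,Y99}. The map $F$ is uniformly expanding with full branches, and $\bphi=-\log F'$ is H\"older with $P(\bphi)=0$. The measure $\mu$ has a positive Lipschitz density $h$ with respect to Lebesgue measure. If $\tau(y)=\tau(y')=n$ and $1\le j\le n$, then $f^jy\in(x_{n-j+1},x_{n-j}]$ and
\begin{equation}\label{eq:dist}
|f^jy-f^jy'|\ll(x_{n-j}-x_{n-j+1})\,|Fy-Fy'| .
\end{equation}
Also $\log F'=(1+\beta)\log\tau+O(1)$. It follows that $\mu(\tau>t)\sim ct^{-\beta}$ with $c=\frac14\alpha^{-\beta}h(\frac12+)$, and that \eqref{eq:tail} holds if $\alpha>1$. The only invariant probability measure giving no mass to $Y$ is the Dirac measure at $0$. So by Remark~\ref{rmk:lift}, bounded potentials $\psi$ with $\psi(0)=0$ that satisfy (A2) are liftable.

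If $\alpha=1$, then $\Lambda(u)\sim cu\log(1/u)$ and $\kappa=1$. Hence
$$P(\phi+s\psi)\sim\frac{q(s)}{c\log(1/q(s))}$$
for every such $\psi$. From now on $\alpha>1$ and $C=(c\Gamma(1-\beta))^{-1}$.

\subsection{The geometric potential}

\begin{prop}
Put $L=\int\log F'\,d\mu$, $A=(CL)^\alpha$ and $s=1-t$. As $t\nearrow1$, we have $P(-t\log f')=As^\alpha(1+E(s))$, where
$$E(s)=\begin{cases}
-\alpha(\alpha+1)\,s\log(1/s)+O(s)&\text{if }\alpha>2,\\[1mm]
-\alpha c_HC^\alpha(Ls)^{\alpha-1}+O\big(s^{2\alpha-2}+s\log(1/s)\big)&\text{if }1<\alpha\le2 .
\end{cases}$$
\end{prop}

\begin{proof}
Take $\psi=\log f'$. Then $\bpsi=\log F'$ is positive and H\"older, and $e^{s\bpsi}\in L^1(\mu)$ for small $s$. So (A2) holds. Proposition~\ref{prop:pert}(a) and \eqref{eq:delta} give $q(s)=Ls+O(s^2)$. Now apply Theorem~\ref{thm:error} with $b=1+\beta$, for which $b/\beta^2=\alpha(\alpha+1)$.
\end{proof}

\subsection{Potentials of mean zero}

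Let $\eta\in(\alpha-1,\alpha-\frac12)$, so that $\gamma:=1-\eta/\alpha\in(\beta/2,\beta)$. Put $\psi_0(y)=\sum_{j<\tau(y)}(f^jy)^\eta$. The asymptotics of $x_n$ show that $\psi_0/\tau^\gamma$ tends uniformly to a constant $b>0$ as $\tau\to\infty$. In particular $\psi_0\in L^1(\mu)$. By \eqref{eq:dist}, $\psi_0$ is H\"older, since $\sum_ix_i^{\eta-1}(x_i-x_{i+1})<\infty$. Define
$$\psi(x)=b_01_Y(x)-x^\eta,\qquad b_0=\int\psi_0\,d\mu .$$
Then $\bpsi=b_0-\psi_0$ has mean zero.

\begin{prop}\label{prop:counter}
This potential satisfies (A2), and $p(s)\asymp s^{1/\gamma}$. The function
$$J(x)=\beta\int_0^\infty\big(e^{-t^\gamma-xt}-1+t^\gamma\big)\,t^{-1-\beta}\,dt,\qquad x\ge0,$$
has a unique zero $x_*>0$, and
$$\lim_{s\to0}\frac{p(s)^\beta}{Cq(s)}=\frac{\Gamma(1-\beta)\,x_*^\beta}{J(0)}>1 .$$
\end{prop}

\begin{proof}
The integral converges because $\gamma<\beta<\min\{1,2\gamma\}$, and $J(0)>0$. The difference
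$$J(0)-J(x)=\beta\int_0^\infty e^{-t^\gamma}(1-e^{-xt})\,t^{-1-\beta}\,dt$$
is continuous and increases strictly to $\infty$. For $x>0$ it is less than $\Gamma(1-\beta)x^\beta$. This gives $x_*$ and the strict inequality.

Put $\eps=(bs)^{1/\gamma}$, so that $s^2=o(\eps^\beta)$ and $\eps^\beta=o(s)$. Fix $x\ge0$. By Proposition~\ref{prop:pert}(a), \eqref{eq:delta} and $\int\bpsi\,d\mu=0$,
$$e^{\cP(s,x\eps)}-1=\int\big(e^{s\bpsi-x\eps\tau}-1-s\bpsi\big)\,d\mu+O(s^2).$$
Write $t=\eps\tau$. The integrand is $O(t^{2\gamma}+t)$ where $t\le1$, and $O(t^\gamma)$ where $t\ge1$. So for $N\ge1$, the set $\{t\notin[1/N,N]\}$ contributes
$$O\big(\eps^\beta(N^{\beta-2\gamma}+N^{\beta-1}+N^{\gamma-\beta})\big).$$
On $\{t\in[1/N,N]\}$ the integrand is $e^{-t^\gamma-xt}-1+t^\gamma+o(1)$, uniformly. Moreover $\eps^{-\beta}\mu(\eps\tau>t')\to c\,t'^{-\beta}$ for each $t'>0$. Letting $s\to0$ and then $N\to\infty$ gives
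$$\cP(s,x\eps)=c\,\eps^\beta(J(x)+o(1)).$$
With $x=0$ we get $q(s)\sim cJ(0)\eps^\beta$, so (A2) holds. Taking $x$ on either side of $x_*$ and using monotonicity in $u$ gives $p(s)\sim x_*\eps$. The limit follows.
\end{proof}

\begin{rmk}
Here $\psi$ is bounded, $0\le\psi_0\ll\tau$ and $s\ll p(s)^\gamma$. So $\psi$ satisfies the hypotheses of \cite[Theorem 4.1]{BTT19}, through condition (H2)(ii) there. So does $\psi=1_Y$, for which the ratio in Proposition~\ref{prop:counter} tends to $1$. Thus no constant depending only on the tail makes \eqref{eq:BTT} true under those hypotheses.

Also, $\bpsi\in L^d(\mu)$ for all $d<\beta/\gamma$, and $\beta/\gamma$ can be arbitrarily close to $2$. So in Theorem~\ref{thm:main}(c), the space $L^2(\mu)$ cannot be replaced by $L^d(\mu)$ for any $d<2$.
\end{rmk}

\end{document}
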